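\documentclass[amsmath,amssymb,twocolumn,prx,aps]{revtex4-1}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{A non-perturbative bound on relaxation with Van der Waals interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that strongly disordered spin systems with critically long range interactions, $V/r^{2d}$ in $d$ dimensions, remember their initial state up to a time $W^4/V^5$, within logarithms, where $W$ is the disorder strength. The bound includes all orders of perturbation theory and all rare regions, and is uniform in system size and excitation density. For a general power law $1/r^\beta$ with $\beta>d$ the time is $V^{-1}(W/V)^{2\beta/d}$. The proof combines a local change of basis with a rigorous form of the golden rule. I also obtain the exact strong disorder limit of the spin correlation function, in a time window that grows as a power of $W/V$. This confirms that resonances are uniformly distributed in logarithmic lengthscale at $\beta=2d$, but yields logarithmically enhanced charge fluctuations only in one dimension. The proven lifetime is shorter than the conjectured avalanche time.
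\end{abstract}
\maketitle

Strong disorder can prevent an isolated quantum system from reaching equilibrium. This phenomenon, {\it many body localization} (MBL) \cite{review1,review2}, is best understood when the interactions are short ranged. Rydberg atoms and trapped ions, however, interact through power laws, so that each spin is coupled directly to every other spin, and to every rare thermal region in the sample. For how long can such a system be {\it guaranteed} to remember its initial state?

Three lines of work bear on this question. The first is resonance counting \cite{Anderson,Levitov}, which indicates that interactions decaying as $1/r^\beta$ destroy localization when $\beta<2d$ \cite{Burin,Yao,Tikhonov}. Nandkishore \cite{Nandkishore} argued that the critical case $\beta=2d$ is stable at low orders in perturbation theory, with isolated resonances on every lengthscale. The second is the theory of avalanches \cite{avalanche,GH,Shen}, which suggests that this regime ends after a superpolynomially long time. Both of these are heuristic. The third consists of rigorous bounds. Superpolynomially slow dynamics has been proved for chains with finite range interactions \cite{DeRoeck}, and for exponentially decaying interactions in any dimension \cite{McDonough}. Ref.~\cite{McDonough} leaves the extension to power laws as an open problem.

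In this work I remove the restriction to low orders, and replace resonance counting by a proof. For the Hamiltonian of Ref.~\cite{Nandkishore}, with interaction strength $V$ and disorder strength $W$, I show that typical spins stay frozen until a time $W^4/V^5$, up to logarithms. This exceeds the naive golden rule time $W/V^2$ by three powers of $W/V$. No assumption is made about level statistics, or about the behavior of rare regions. I also show that isolated resonant pairs give the {\it exact} leading dynamics over a shorter, but still parametrically long, window.

The argument proceeds in the following order. I first explain heuristically where the fifth power comes from. I then state the bound, and prove it in two steps. Next I derive the pair dynamics and its phenomenology. I end by comparing timescales.

Let me start with the heuristics, and be as pessimistic as possible. Suppose that the surroundings of a spin are thermal, so that each nearby transition is broadened to a width $V$. To find a partner whose field matches its own to within $V$, the spin must search through $W/V$ sites. The partner is then at a distance $(W/V)^{1/d}$, and the matrix element is $\eta\sim V(V/W)^{\beta/d}$. The golden rule gives a rate $\eta^2/V$, which is $V^5/W^4$ at $\beta=2d$. This is in essence F\"orster's theory of energy transfer \cite{Forster}, and the same power appears in the estimate of Ref.~\cite{GH} for a spin next to a thermal inclusion. Two things have to be proved. One is that no multi-spin process has a substantially larger resonant matrix element than $\eta$. The other is that the rate really is {\it quadratic} in $\eta$, although the surroundings are not known to be a bath.

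Now let me be precise. Consider spins $1/2$ on any finite subset of $\mathbb Z^d$, with
\begin{gather}
H=\sum_i\epsilon_iS^z_i+\sum_{i<j}\Phi_{ij},\qquad v_{ij}=\frac{V}{|r_i-r_j|^\beta},\nonumber\\
\Phi_{ij}=v_{ij}\big(S_i^+S_j^-+S_i^-S_j^++JS_i^zS_j^z\big),\label{eq:H}
\end{gather}
where $\beta>d$. The case $\beta=2d$ is the model of Ref.~\cite{Nandkishore}. Let $n_i=S^z_i+1/2$, and let $\langle\cdot\rangle$ be the stationary product ensemble in which each $n_i$ equals one with probability $\rho\in(0,1)$. Define
\begin{equation}
G_{ij}(t)=\frac{\langle n_i(t)n_j\rangle-\rho^2}{\rho(1-\rho)},\qquad C(t)=G_{00}(t),
\end{equation}
where $0$ labels any chosen site. If a $Z$ basis product state is drawn from this ensemble, then the probability of finding spin $0$ reversed at time $t$ is $2\rho(1-\rho)[1-C(t)]$. Note that $0\le1-C\le2$. My control parameter is
\begin{equation}
\lambda=V/W\le1/3,\qquad L=\ln(1/\lambda).
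\end{equation}
An overline denotes the disorder average, and $\|\cdot\|$ the operator norm. The symbol $c$ denotes constants that depend only on $d$, $\beta$ and $J$, and may change from line to line.

{\it Theorem 1.} Let $\epsilon_0$ be uniformly distributed on an interval of length $W$, and let all other fields be arbitrary and fixed. There is a constant $c_1(d,\beta,J)$ such that, for all $t\ge0$,
\begin{equation}
1-\overline{C(t)}\le c\,\frac{\Gamma}{W}\,(1+\Gamma t)^{d/2\beta},\quad \Gamma=c_1VL^{2\beta/d}.\label{eq:main}
\end{equation}
The same holds for arbitrary Hermitian two-spin couplings with $\|\Phi_{ij}\|\le(1+|J|)v_{ij}$, provided that either they conserve the total $S^z$, or $\rho=1/2$.

Independent random fields are covered by averaging over the remaining $\epsilon_i$. At $\beta=2d$, Eq.~\ref{eq:main} shows that $\overline{C(t)}$ is close to one whenever
\begin{equation}
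t\ll \frac{W^4}{V^5\ln^{20}(W/V)}.\label{eq:time}
\end{equation}
The last sentence of the theorem includes Rydberg arrays with Ising interactions and a transverse field of order $V$, since that field can be absorbed into the nearest neighbor couplings.

To set up the proof, write $h=\epsilon_0$, $P_1=n_0$ and $P_0=1-n_0$. Up to a constant, the Hamiltonian has the block form
\begin{equation}
H(h)=\begin{pmatrix}H_0&F^\dagger\\F&H_1+h\end{pmatrix},\label{eq:block}
\end{equation}
where $H_0$, $H_1$ and $F$ do not depend on $h$. For an operator $X$ from the range of $P_0$ to the range of $P_1$, define
\begin{equation}
R=F+(H_1+h)X-XH_0-XF^\dagger X.\label{eq:R}
\end{equation}
The dressed states $(\psi,X\psi)$ form an invariant subspace exactly when $R=0$. Thus $R$ is the spin flip matrix element left over after dressing.

The first step is a golden rule inequality. It holds for any finite dimensional Hermitian matrix of the form of Eq.~\ref{eq:block}. Let $m=\tr P_0$, and let
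\begin{equation}
p(h)=m^{-1}\|P_1e^{-iH(h)t}P_0\|_{\rm HS}^2
\end{equation}
be the mean flip probability, where HS denotes the Hilbert-Schmidt norm.

{\it Lemma.} There is an absolute constant $c_0>0$ with the following property. Let $\bar h$ be real, and let $X(h)$ be analytic in a neighborhood of the complex disc $|h-\bar h|\le\Gamma$. Suppose that on this disc $\|X\|\le\xi\le c_0$ and $\|R\|\le\eta\le c_0\Gamma$, and that $\|F\|\le c_0\Gamma$. Then
\begin{equation}
\frac2\Gamma\int_{\bar h-\Gamma/4}^{\bar h+\Gamma/4}p(h)\,dh\le c\Big(\xi^2+\frac{\eta^2t}{\Gamma}\Big).\label{eq:golden}
\end{equation}

The idea is that a negative imaginary part of $h$ damps the flipped state, which makes the problem perturbative at all times. Subharmonicity of a determinant then carries the information back to real $h$. This use of a determinant is borrowed from the trace formulas of scattering theory \cite{ZF,DK,Denisov}.

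To prove the Lemma, let $Y(h)=X(h^*)^\dagger$, and define
\begin{equation}
\Xi=\begin{pmatrix}0&-Y\\X&0\end{pmatrix},\qquad U=(1+\Xi)(1-\Xi^2)^{-1/2}.
\end{equation}
Then $U$ is analytic in $h$, it is unitary for real $h$, and $\|U-1\|\le c\xi$. Write
\begin{equation}
\tilde H=U^{-1}HU=\begin{pmatrix}D_0&T'\\T&D_1\end{pmatrix}.
\end{equation}
Direct multiplication gives
\begin{align}
H(1+\Xi)={}&(1+\Xi)\begin{pmatrix}H_0+F^\dagger X&0\\0&H_1+h-FY\end{pmatrix}\nonumber\\
&+\begin{pmatrix}0&R(h^*)^\dagger\\R(h)&0\end{pmatrix}.
\end{align}
Since $\Xi^2$ is block diagonal, it follows that $\|T\|$ and $\|T'\|$ are at most $\eta'=c\eta$.

I also need to know how $\tilde H$ depends on $h$. Let $H_d={\rm diag}(H_0,H_1+h)$. By Eq.~\ref{eq:R} and its adjoint, $\|[H_d,\Xi]\|\le\eta+2\|F\|$. Since $U$ is a power series in $\Xi$, the same bound holds for $[H_d,U]$ up to a constant. Hence
\begin{equation}
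E=\tilde H-H_d=U^{-1}[H_d,U]+U^{-1}(H-H_d)U
\end{equation}
has norm at most $cc_0\Gamma$, however large $H_0$ and $H_1$ may be. For small $c_0$, Cauchy's estimate gives $\|dE/dh\|\le1/4$ when $|h-\bar h|\le\Gamma/2$. Now take $h=x-iy$ in this smaller disc, with $y\ge0$. Because $E(x)$ is Hermitian,
\begin{equation}
\|\Imag\tilde H+yP_1\|\le y/4,\label{eq:damp}
\end{equation}
where $\Imag\tilde H=(\tilde H-\tilde H^\dagger)/2i$.

Let $A=P_0e^{-i\tilde Ht}P_0$ and $A'=P_1e^{-i\tilde Ht}P_0$, and consider
\begin{equation}
u(h)=\frac1m\big(\ln|\det A|-t\,\Imag\tr D_0\big).
\end{equation}
This is subharmonic, because $\det A$ and $\tr D_0$ are analytic. I estimate it in three regions.

On the real axis $\tr D_0$ is real and $A^\dagger A=1-A'^\dagger A'$, so
\begin{equation}
u(x)\le-\|A'\|_{\rm HS}^2/2m.\label{eq:real}
\end{equation}
For $0\le y\le8\eta'$, I use only that Eq.~\ref{eq:damp} gives $\|A\|\le e^{yt/4}$ and $\|\Imag D_0\|\le y/4$. These imply $u\le yt/2$.

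For $y\ge8\eta'$, consider $Z=A'A^{-1}$. It vanishes at $t=0$, and as long as $A$ is invertible,
\begin{gather}
i\dot Z=T+D_1Z-ZD_0-ZT'Z,\nonumber\\
i\,\partial_t\ln\det A=\tr(D_0+T'Z).
\end{gather}
By Eq.~\ref{eq:damp}, $\|e^{-iD_1t}\|\le e^{-3yt/4}$ and $\|e^{iD_0t}\|\le e^{yt/4}$. Therefore
\begin{equation}
\|Z(t)\|\le\eta'\int_0^te^{-y(t-t')/2}\big(1+\|Z(t')\|^2\big)dt'.
\end{equation}
So long as $\|Z\|\le1$, this gives $\|Z\|\le4\eta'/y\le1/2$. By continuity the latter bound persists, $\det A$ never vanishes, and
\begin{equation}
|u|\le4\eta'^2t/y.\label{eq:far}
\end{equation}
Together, the last two regions give $y\,u\le32\eta'^2t$ throughout the lower half disc.

Now compare $u$ at $h_*=\bar h-i\Gamma/4$ with its boundary values on the lower half disc of radius $\Gamma/2$. A subharmonic function is bounded above by the Poisson integral of its boundary values \cite{Ransford}. The Poisson kernel of the half disc follows from that of the disc by reflection. Seen from $h_*$, it is at least $1/c\Gamma$ on the middle half of the diameter, and at most $cy/\Gamma^2$ on the arc. The arc thus contributes at most $c\eta^2t/\Gamma$. Moreover $u(h_*)\ge-c\eta^2t/\Gamma$ by Eq.~\ref{eq:far}, which applies at $h_*$ for small $c_0$. Using Eq.~\ref{eq:real} on the diameter, I obtain
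\begin{equation}
\frac1\Gamma\int_{\bar h-\Gamma/4}^{\bar h+\Gamma/4}\frac{\|A'\|^2_{\rm HS}}{m}\,dx\le c\,\frac{\eta^2t}{\Gamma}.
\end{equation}
Finally, for real $h$ we have $e^{-iHt}=Ue^{-i\tilde Ht}U^\dagger$. Since $\|U-1\|\le c\xi$, this gives $\sqrt{p}\le\|A'\|_{\rm HS}/\sqrt m+c\xi$, and the Lemma is proved.

The second step is to construct $X$. I use a local Schrieffer-Wolff expansion \cite{SW}, in which resonant terms are simply left in $R$. I measure the size of the terms by a fractional power, an idea familiar from single particle localization \cite{AM}. Fix
\begin{equation}
s=\frac d\beta+\frac1L,\qquad N=\Big\lceil\Big(1+\frac\beta d\Big)L\Big\rceil.
\end{equation}
I may assume that $s\le1$, $\Gamma\le W$ and $\Gamma t\le\lambda^{-2\beta/d}$, since otherwise the right side of Eq.~\ref{eq:main} exceeds two for a suitable $c$. The choice of $s$ ensures that
\begin{equation}
\sum_{j\ne i}v_{ij}^s\le cLV^s.\label{eq:frac}
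\end{equation}

Write $H_a=K'+\mathcal V'+B_a$ for $a=0,1$. Here $K'=\sum_{i\ne0}\epsilon_iS_i^z$, the operator $\mathcal V'$ contains the bonds that avoid site $0$, and $B_a$ is a diagonal block of $\sum_j\Phi_{0j}$. Then
\begin{gather}
R=F+hX+[K',X]+\mathcal DX-XF^\dagger X,\nonumber\\
\mathcal DX=[\mathcal V',X]+B_1X-XB_0.
\end{gather}
Expand each $\Phi_{ij}$ in products of $1$, $2S^z$, $S^+$ and $S^-$. This produces at most sixteen {\it elementary} operators per bond, with coefficients bounded by $cv_{ij}$. Each has norm one and is an eigenoperator of $[K',\cdot\,]$.

Fix a real $\bar h$. Starting from $F_1=F$, define recursively
\begin{align}
F_n&=\mathcal DX_{n-1}-\!\!\sum_{a+b=n-1}\!\!X_aF^\dagger X_b=\sum_{\gamma}f_\gamma(h)\,O_\gamma,\nonumber\\
X_n&=-\sum_{\gamma\ {\rm nonresonant}}\frac{f_\gamma(h)}{h+\omega_\gamma}\,O_\gamma ,\label{eq:rec}
\end{align}
with $a,b\ge1$. The label $\gamma$ runs over the terms obtained by multiplying everything out, without collecting like terms. Each commutator is kept as a single term and divided by two, and commutators with bonds that miss the support are omitted. Thus $O_\gamma$ acts on at most $n$ sites, $\|O_\gamma\|\le1$, and $[K',O_\gamma]=\omega_\gamma O_\gamma$. A term is called {\it resonant} if $|\bar h+\omega_\gamma|\le2\Gamma$. Terms descended from a resonant one are kept in the list with $f_\gamma=0$. In this way neither the list nor the frequencies $\omega_\gamma$ depend on $\bar h$.

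On the disc $|h-\bar h|\le\Gamma$, each denominator in Eq.~\ref{eq:rec} has modulus at least $|\bar h+\omega_\gamma|/2>\Gamma$. So $f_\gamma$ is analytic, and $|f_\gamma|\le w_\gamma$. The weight $w_\gamma$ is obtained by replacing every denominator by $\Gamma$ and every other coefficient by its modulus. It too is independent of $\bar h$.

Let $x_n=\sum_\gamma(w_\gamma/\Gamma)^s$, summed over the terms of order $n$. A commutator with $\mathcal V'$ involves a bond that touches one of at most $n-1$ sites. The operators $B_a$ and $F$ involve bonds that touch site $0$. Hence Eq.~\ref{eq:frac} gives $x_1\le\theta$ and
\begin{equation}
x_n\le\theta\Big(nx_{n-1}+\!\!\sum_{a+b=n-1}\!\!x_ax_b\Big),\quad\theta=cL\Big(\frac V\Gamma\Big)^s.
\end{equation}
By induction, $x_n\le[2(2N+1)\theta]^n$ for all $n\le2N+1$. Now $\theta\le cc_1^{-d/\beta}/L$ and $N\le cL$. Choosing $c_1$ large therefore ensures that
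\begin{equation}
x_n\le\kappa^n,\qquad\kappa=\min(c_0/2,1/4).\label{eq:xn}
\end{equation}
Since $s\le1$, the weights of order $n$ also obey $\sum_\gamma w_\gamma\le\Gamma\kappa^n$.

Take $X=\sum_{n\le N}X_n$. By construction, $R$ consists of the resonant terms of order at most $N$, together with some of the terms of orders $N+1$ to $2N+1$. On the disc I may therefore use the bounds
\begin{equation}
\xi=\!\sum_{\rm nonres}\frac{2w_\gamma}{|\bar h+\omega_\gamma|},\quad\eta=\eta_r+2\Gamma\kappa^{N+1},\quad\eta_r=\sum_{\rm res}w_\gamma,
\end{equation}
where the sums run over orders up to $N$. By Eq.~\ref{eq:xn}, the hypotheses of the Lemma hold for every $\bar h$.

It remains to integrate over $\bar h$. Minkowski's inequality gives
\begin{equation}
\int\xi^2\,d\bar h\le\frac4\Gamma\Big(\sum_\gamma w_\gamma\Big)^2\le\Gamma.\label{eq:xi}
\end{equation}
Each term is resonant on an interval of length $4\Gamma$, and $\eta_r^s\le\sum_{\rm res}w_\gamma^s$. Using $\min(1,z)\le z^{s/2}$, I find
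\begin{align}
\int\min\Big(1,\frac{\eta_r^2t}\Gamma\Big)d\bar h&\le4\Gamma\Big(\frac t\Gamma\Big)^{s/2}\sum_\gamma w_\gamma^s\nonumber\\
&\le4\Gamma(\Gamma t)^{s/2}\le c\Gamma(\Gamma t)^{d/2\beta}.\label{eq:eta}
\end{align}
The last step uses $(\Gamma t)^{1/2L}\le e^{\beta/d}$. The truncation error contributes at most $c\Gamma te^{-2N}\le c\lambda$ to the right side of Eq.~\ref{eq:golden}.

If the total $S^z$ is conserved, then every term in $X$ lowers the charge of the other spins by one, so the Lemma applies within each sector of total charge. The ensemble is uniform within each sector. Summing over sectors shows that $\langle P_0P_1(t)\rangle/(1-\rho)$ obeys Eq.~\ref{eq:golden}. This quantity equals $\rho[1-C(t)]$, and I may assume $\rho\ge1/2$ by reversing all spins if necessary. If instead $\rho=1/2$, the Lemma applies directly to the full Hilbert space. In either case, the average of $1-C$ over $|h-\bar h|\le\Gamma/4$ is at most $c\min(1,\xi^2+\eta^2t/\Gamma)$. Now integrate $\bar h$ over the support of $\epsilon_0$, enlarged by $\Gamma/4$ at each end, and divide by $W$. Eqs.~\ref{eq:xi} and \ref{eq:eta} then give Eq.~\ref{eq:main}. This completes the proof of Theorem 1.

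I emphasize that the expansion was used only to choose a basis. The time evolution is the exact one, and nothing was assumed about the fields on the other sites. The bound therefore holds even if the surroundings have already been thermalized by an avalanche.

I now turn to phenomenology. Theorem 1 shows that few spins move, but does not say how they move. The usual picture is one of isolated resonant pairs \cite{Levitov,Nandkishore}. The next result shows that this picture is exact at leading order, in the presence of the Ising interactions and at any fixed density.

{\it Theorem 2.} Consider Eq.~\ref{eq:H}, with all fields independent and uniform on an interval of length $W$. Let $\tau=1+Vt\le\lambda^{-1/8}$, and define
\begin{equation}
g_j(t)=\frac{\pi v_{0j}}{W}\int_0^{2v_{0j}t}\mathsf J_0(z)\,dz,\label{eq:g}
\end{equation}
where $\mathsf J_0$ is the Bessel function. Then, for $j\ne0$,
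\begin{align}
\overline{G_{0j}(t)}&=g_j(t)+O(\lambda^{3/2}\tau^4),\nonumber\\
1-\overline{C(t)}&=\sum_{k\ne0}g_k(t)+O(\lambda^{3/2}\tau^4).\label{eq:pairs}
\end{align}
The implied constants depend only on $d$, $\beta$, $J$ and $\rho$.

To prove this, let $H^{(j)}$ be obtained from $H$ by deleting every flip flop term except the one on the bond $\{0,j\}$. Let $q_{0j}(t)$ be the change in $n_0$ under Heisenberg evolution with $H^{(j)}$. Set $v=v_{0j}$, $\Delta=\epsilon_0-\epsilon_j$, $\sigma^0=n_0-n_j$ and $\sigma^{\pm1}=S_0^\pm S_j^\mp$. The pair is a two level system with detuning $\Delta+b$, where
\begin{equation}
b=J\sum_{k\ne0,j}(v_{0k}-v_{jk})S_k^z
\end{equation}
commutes with $H^{(j)}$, and $\|b\|\le cV$. With $\Omega^2=(\Delta+b)^2+4v^2$, Rabi's solution is
\begin{gather}
q_{0j}=-\Pi\sigma^0+\sum_\pm\Big(\frac{\Delta+b}{2v}\,\Pi\mp\frac{iv}{\Omega}\sin\Omega t\Big)\sigma^{\pm1},\nonumber\\
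\Pi=\frac{2v^2}{\Omega^2}(1-\cos\Omega t).\label{eq:Rabi}
\end{gather}
Write $\delta n_0=n_0(t)-n_0$. The main claim is that
\begin{equation}
\overline{\Big\|\delta n_0-\sum_jq_{0j}(t)\Big\|^2}\le c\lambda^2\tau^8.\label{eq:claim}
\end{equation}
Let $\alpha_t$ be the exact Heisenberg evolution. Since $[H,n_0]=\sum_j[H^{(j)},n_0]$, differentiating $\alpha_{t-t'}\big(n_0+\sum_jq_{0j}(t')\big)$ gives
\begin{equation}
\delta n_0-\sum_jq_{0j}=i\sum_j\int_0^t\alpha_{t-t'}\big([H-H^{(j)},q_{0j}(t')]\big)dt'.\label{eq:Duhamel}
\end{equation}
I will show that each term oscillates rapidly unless a second, independent resonance occurs.

Let $\chi(\omega)=\min(1,V/|\omega|)$. For $0\le t'\le t$, I separate the fast and slow dependence on time as
\begin{gather}
q_{0j}(t')=\sum_{a,\mu\in\{0,\pm1\}}e^{i\mu\Delta t'}\sigma^af_{a\mu}(b,t'),\nonumber\\
|\partial_b^kf_{a\mu}|+V^{-1}|\partial_{t'}\partial_b^kf_{a\mu}|\le\Lambda\,(\tau/V)^k,\label{eq:slow}
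\end{gather}
for $k\le2$, where $\Lambda=c(v/V)\tau\chi(\Delta)$. When $|\Delta|$ exceeds a large multiple of $V$, this follows from Eq.~\ref{eq:Rabi} by giving $\Omega$ the sign of $\Delta$ and writing the sines and cosines as exponentials. Indeed, their coefficients are $O(v/|\Delta|)$, the difference $\Omega-\Delta$ is $O(V)$, and each derivative of these in $b$ costs at most $c/V$. For smaller $|\Delta|$, keep only $\mu=0$. Here $\partial_{t'}q_{0j}$ is an operator of norm $v$ evolved by a $2\times2$ Hamiltonian, so each derivative in $b$ costs at most $ct$.

The operator $H-H^{(j)}$ is a sum of terms $v_{kl}S_k^+S_l^-$ with $\{k,l\}\ne\{0,j\}$. Fix one of them, fix $a$ and $\mu$, and let
\begin{equation}
M(t')=[S_k^+S_l^-,\sigma^af_{a\mu}(b,t')].
\end{equation}
Define $z_i=(v_{0i}+v_{ji})/V$ for $i\ne0,j$, and $z_0=z_j=1$. Let $b'$ be $b$ with the sites $k$ and $l$ omitted. Then $M$ is a sum of at most four terms $O\tilde f(b',t')$, where $O$ acts on $\{0,j,k,l\}$ and $\|O\|\le2$. Each $\tilde f$ obeys Eq.~\ref{eq:slow}, with up to one derivative in $b$, and with $\Lambda$ replaced by
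\begin{equation}
\Lambda'=c\Lambda\tau(z_k+z_l).
\end{equation}
If the two bonds share a site, this is immediate. If they do not, then $\tilde f$ is a difference of two values of $f_{a\mu}$, whose arguments differ by at most $cV(z_k+z_l)$.

Write $H=K+\mathcal V$, with $K=\sum_i\epsilon_iS_i^z$. The bonds that touch $O$ have total strength at most $cV$. Also, any bond $\{i,i'\}$ changes $b'$ by at most $cV(z_i+z_{i'})$, and
\begin{equation}
\sum_{i,i'}v_{ii'}(z_i+z_{i'})\le cV.\label{eq:sum}
\end{equation}
It follows that $\|M\|\le c\Lambda'$ and $\|\dot M\|+\|[\mathcal V,M]\|\le c\Lambda'V\tau$. Furthermore, $M$ is an eigenoperator of $[K,\cdot\,]$, so
\begin{equation}
\partial_{t'}\big[e^{i\mu\Delta t'}\alpha_{t-t'}(M)\big]=e^{i\mu\Delta t'}\alpha_{t-t'}\big(\dot M-i[\mathcal V,M]-i\omega M\big),
\end{equation}
with $\omega=\epsilon_k-\epsilon_l+(a-\mu)\Delta$. Integrating this identity when $|\omega|>V$, and using the trivial bound otherwise, gives
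\begin{equation}
\Big\|\int_0^te^{i\mu\Delta t'}\alpha_{t-t'}(M)\,dt'\Big\|\le\frac{c\Lambda'\tau^2}{V}\chi(\omega).
\end{equation}
At least one of $k,l$ lies outside $\{0,j\}$, and its field enters $\omega$ with coefficient $\pm1$. Averaging first over this field and then over $\epsilon_0$ gives $\overline{\chi(\Delta)^2\chi(\omega)^2}\le c\lambda^2$. The root mean square norm of this contribution to Eq.~\ref{eq:Duhamel} is thus at most
\begin{equation}
c\lambda\tau^4\,\frac{v_{0j}}V\,\frac{v_{kl}}V\,(z_k+z_l).
\end{equation}
Summing over $k,l$ with Eq.~\ref{eq:sum}, and then over $j$, proves Eq.~\ref{eq:claim}. The same estimate holds at every site.

The Hamiltonian is real, so $G_{ij}$ is even in time, and
\begin{equation}
\langle\delta n_i\,\delta n_j\rangle=2\rho(1-\rho)\,[\delta_{ij}-G_{ij}(t)].\label{eq:bilinear}
\end{equation}
I evaluate the left side with $\delta n_i$ replaced by $\sum_kq_{ik}$. For two different bonds, averaging over two fields in turn bounds the product by $c\tau^2\lambda^2L^2v_{ik}v_{jl}/V^2$. These terms sum to $O(\lambda^{3/2}\tau^2)$.

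For equal bonds, note that $q_{j0}=-q_{0j}$. Also $q_{0j}^2$ equals $\Pi$ when $n_0\ne n_j$, and vanishes otherwise. Hence $\langle q_{0j}^2\rangle=2\rho(1-\rho)\langle\Pi\rangle$. A standard integral gives
\begin{equation}
\partial_t\int\Pi\,d\Delta=2v^2\int\frac{\sin\Omega t}{\Omega}\,d\Delta=2\pi v^2\mathsf J_0(2vt),
\end{equation}
independently of $b$. The probability density of $\Delta$ differs from $1/W$ by at most $\min(|\Delta|,W)/W^2$. Since $\Pi\le4v^2/\Omega^2$, it follows that $\overline{\langle\Pi\rangle}=g_j+O(\lambda^2Lv/V)$.

These estimates give the leading terms in Eq.~\ref{eq:pairs}. They also show that $\overline{\langle(\sum_kq_{ik})^2\rangle}\le c\lambda$. By Eq.~\ref{eq:claim} and the Cauchy-Schwarz inequality, the replacement made in Eq.~\ref{eq:bilinear} therefore costs at most $c(\lambda^{3/2}\tau^4+\lambda^2\tau^8)$. The first term dominates in the stated window, and Theorem 2 follows.

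Let me spell out the consequences at $\beta=2d$, in a large sample and for $1\ll Vt\ll\lambda^{-1/10}$. The integral in Eq.~\ref{eq:g} tends to one at large argument, so the autocorrelation has a plateau,
\begin{equation}
1-\overline{C(t)}\simeq\frac{\pi V}{W}\sum_{r\ne0}\frac1{|r|^{2d}}.
\end{equation}
In particular, the prefactor in Theorem 1 is correct up to logarithms. The correlation function $\overline{G_{0j}}$ has a front at $r\sim(Vt)^{1/2d}$, behind which it approaches $\pi\lambda/r^{2d}$. The sum of $\overline{G_{ij}}$ over two cubes of side $\ell$, a distance $\ell$ apart and well behind the front, is then of order $\lambda$ {\it independently of} $\ell$. This establishes, within the window, both the subdiffusive front and the uniform distribution of resonances in logarithmic lengthscale that were proposed in Ref.~\cite{Nandkishore}.

The same formula modifies another prediction of that work, a logarithmic enhancement of the area law for charge fluctuations in every dimension. By Eq.~\ref{eq:bilinear} and charge conservation, the variance of the charge transferred across a cut is $2\rho(1-\rho)\sum G_{ij}$, with $i$ and $j$ on opposite sides. For a flat cut, the pairs of length about $\ell$ behind the front contribute $\lambda\rho(1-\rho)\ell^{1-d}$ per unit area, up to a constant. The sum over logarithmic shells grows logarithmically for $d=1$, but {\it converges} for $d>1$. On the scales controlled here, the logarithm is thus special to chains.

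How does the proven lifetime compare with the expected one? Refs.~\cite{Nandkishore,GH} estimate that, when all fields are random, localization survives until an avalanche time of order $\exp(c\ln^2\lambda)$. I have not proved this, and Eq.~\ref{eq:time} is much shorter. Nor does Theorem 1 distinguish $\beta=2d$ from nearby exponents, or improve as $\rho\to0$. However, its hypotheses allow thermal surroundings, and its exponent matches the heuristic relaxation rate in that situation. I therefore expect, although I have not shown, that the exponent is optimal under these hypotheses. To go further one would have to use the disorder on the other sites, and show that the spectral lines are much narrower than $V$.

In summary, I have proved that spins with critical interactions $V/r^{2d}$ retain their memory up to a time $W^4/V^5$, within logarithms, at every density and system size. For Van der Waals interactions in three, two and one dimensions, the lifetime in units of $1/W$ is at least $(W/V)^5$, $(W/V)^7$ and $(W/V)^{13}$ respectively, again within logarithms. I have also determined the leading dynamics exactly over a parametrically long window, which gives formulas with no adjustable parameters for comparison with experiments on Rydberg atoms and trapped ions.

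\end{document}
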